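\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Vertices of the Tristochastic Polytope from Blocks of Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonnegative $n\times n\times n$ arrays with all line sums equal to one form the tristochastic polytope $\Delta_n$. Among its vertices are the $L_n$ Latin squares of order $n$. Linial, Luria and Trakhtman proved that it has at least $L_n^{2-o(1)}$ vertices. We give a short proof of their theorem, by substituting smaller Latin squares into one explicit pattern. With a second pattern the same method gives $L_n^{3-o(1)}$ vertices, and the exponent $3$ is best possible.
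\end{abstract}

\section{Introduction}

An $n\times n\times n$ array is {\em tristochastic} if it is nonnegative and each of its $3n^2$ axis-parallel lines has sum one. Let $\Delta_n$ be the polytope of these arrays. The corresponding polytope of matrices has only integral vertices, by Birkhoff's theorem \cite{Bir}. The integral vertices of $\Delta_n$ are the Latin squares of order $n$, whose number $L_n$ satisfies
\begin{equation}\label{eq:latin}
(n/e^2)^{n^2}\le L_n\le n^{n^2}
\end{equation}
(see \cite[Chapter 17]{vLW}). Most vertices of $\Delta_n$, however, are not integral. Linial and Luria \cite{LL} found $n^{(3/2-o(1))n^2}$ vertices, and Linial, Luria and Trakhtman \cite{LLT} raised this to $n^{(2-o(1))n^2}$. The latter proof builds an array one layer at a time. It uses the Cuckler--Kahn count of Hamiltonian cycles \cite{CK}, switchings, and both upper and lower bounds on permanents.

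Sections \ref{sec:construction} and \ref{sec:main} give a short proof of the theorem of \cite{LLT}, in which the only quoted result is \eqref{eq:latin}. Unlike \cite{LLT}, we do not describe the vertices in full. We prescribe a large corner of the array, show that some vertex has this corner, and count the corners. Section \ref{sec:three} is not needed for this proof. It uses the same method to close the gap between the exponents $2$ and $3$ that was left open in \cite{LLT}.

Several ingredients have antecedents. The use of odd cycles to force entries to equal $\frac12$ is taken from \cite{LL,LLT}. Substitution into blocks is a classical way of building Latin squares. Taranenko \cite{Tar} obtains vertices by substituting vertices into a Latin square, whereas we substitute Latin squares into a fractional array. Potapov and Taranenko \cite{PT} count vertices by passing from an array to a vertex inside its support, as we do. Our patterns are a weighted, partial form of the usual description of diagonally cyclic Latin squares \cite{Wan}, and Lemma \ref{lem:border} is an easy fractional relative of Cruse's embedding theorem \cite{Cru}.

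\subsection{Definitions and notations}

\begin{itemize}
\item An {\em array of order $m$} is a real $m\times m\times m$ array. Fixing two coordinates gives a {\em line}, and fixing one gives a {\em wall}.
\item The sum of an array $Y$ over a line $\ell$ is $Y(\ell)$, and $\supp(Y)$ is the set of nonzero cells of $Y$.
\item A {\em Latin square} is a $0/1$ array with exactly one $1$ in each line.
\end{itemize}

Throughout, $n$ is any sufficiently large integer, $r$ is the least odd integer above $\log n$, and
\[
m=\Big\lfloor \frac{n}{r+5/2}\Big\rfloor,\qquad N=rm .
\]
Thus $r\to\infty$, $m=n^{1-o(1)}$ and $N=(1-o(1))n$. The {\em corner} of an array of order $n$ is its restriction to $\{1,\dots,N\}^3$.

\begin{definition}
The graph $U_Y$ of an array $Y$ has vertex set $\supp(Y)$, and two of these cells are adjacent when they lie on a common line.
\end{definition}

\section{The construction}\label{sec:construction}

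We look for many arrays that are corners of vertices. The following criterion recognizes them.

\begin{lemma}\label{lem:vertex}
Let $Y$ be the corner of some $X\in\Delta_n$. Suppose that all entries of $Y$ are $0$ or $\frac12$, and that every component of $U_Y$ contains an odd cycle. Then $Y$ is the corner of a vertex of $\Delta_n$.
\end{lemma}

\begin{proof}
Since $X$ is a convex combination of vertices, there is a vertex $V$ with $\supp(V)\subseteq\supp(X)$. If $c,c'$ are adjacent in $U_Y$, then $X(c)+X(c')=1$, so $X$ and $V$ vanish on the rest of their common line. Hence $V(c)+V(c')=1$. In other words, $V-\frac12$ is negated along every edge of $U_Y$. It therefore vanishes on each odd cycle, and then on the whole component of that cycle. So the corner of $V$ is $Y$.
\end{proof}

\subsection{Work plan}

\begin{enumerate}
\item We list about $2r$ points of $\Z_r^2$ that form a triangle with a path attached.
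\item We replace each point by $r$ blocks, each a Latin square of order $m$ multiplied by $\frac12$. The blocks of the triangle all use the same square, and this creates odd cycles. The remaining squares are arbitrary, and this gives the count.
\item We extend the resulting array of order $N$ to a member of $\Delta_n$ by an explicit formula.
\end{enumerate}

\subsection{Stage 1 - Choosing a pattern}

A {\em line of $\Z_r^2$} is the set of all points $(a,b)$ at which one of $a$, $b$, $a+b$ takes a given value. A {\em pattern} is a nonnegative weight function $w$ on $\Z_r^2$, of total weight $r-\frac52$, in which every line has weight at most $1$.

List the three points of the triangle $T=\{(0,0),(0,2),(2,0)\}$, followed by $(i-1,i+1)$ and $(i,i)$ for $i=3,\dots,r-2$:
\begin{equation}\label{eq:list}
\begin{array}{c||ccc|cc|cc|c|cc}
a   &0&0&2& 2&3& 3&4& \cdots & r-3&r-2\\
b   &0&2&0& 4&3& 5&4& \cdots & r-1&r-2\\
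a+b &0&2&2& 6&6& 8&8& \cdots & 2r-4&2r-4
\end{array}
\end{equation}
No residue modulo $r$ occurs more than twice in a row of this table (for the last row, recall that $r$ is odd). So giving weight $\frac12$ to each of these $2r-5$ points, and $0$ to all others, defines a pattern. Note that each point of the list after the first shares a line with its predecessor.

\subsection{Stage 2 - Substituting Latin squares}

Let $w$ be a pattern. Cut the cube $\{1,\dots,N\}^3$ into $r^3$ blocks of order $m$, indexed by $\Z_r^3$. The {\em type} of the block $(x,y,z)$, and of every cell in it, is the point
\[
(a,b)=(x-y,\;y-z)\in\Z_r^2 .
\]
There are $r$ blocks of each type. Fill every block of type $p$ with $w(p)$ times a Latin square of order $m$, where different blocks may use different squares. We call the resulting array $Y$ a {\em blow-up} of $w$. It has two properties.

\begin{enumerate}
\item[(P1)] Along a line $\ell$ of $Y$ in direction $x$, $y$ or $z$, the types of the blocks run once through a line of $\Z_r^2$, on which $b$, $a+b$ or $a$, respectively, is constant. For each point $p$ of positive weight on that line, $\ell$ has exactly one nonzero cell of type $p$, and its entry is $w(p)$. In particular $Y(\ell)\le1$.
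\item[(P2)] A wall of $Y$ meets exactly one block of each type $p$, and this block contributes $m\,w(p)$ to its sum. So every wall has sum $N-\frac52m$.
\end{enumerate}

\begin{lemma}\label{lem:odd}
Let $Y$ be a blow-up of the pattern \eqref{eq:list} in which all blocks with type in $T$ use the same Latin square $A$. Then every component of $U_Y$ contains an odd cycle.
\end{lemma}

\begin{proof}
Start at the block $(0,0,0)$ and keep adding $2$ to $x$, $y$ and $z$ in turn:
\[
(0,0,0),\ (2,0,0),\ (2,2,0),\ (2,2,2),\ (4,2,2),\ \dots
\]
The types repeat as $(0,0),(2,0),(0,2)$. Since $r$ is odd, the walk visits each of the $3r$ blocks with type in $T$ once and then closes up. Fix a $1$-entry of $A$. Its copies in two consecutive blocks differ in just one coordinate, so its $3r$ copies form an odd cycle in $U_Y$. Thus every nonzero cell with type in $T$ lies on an odd cycle.

By (P1), any other nonzero cell has a neighbor whose type is the preceding point of \eqref{eq:list}. Repeating this step leads to a nonzero cell with type in $T$.
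\end{proof}

\subsection{Stage 3 - Filling the border}

\begin{lemma}\label{lem:border}
Every blow-up $Y$ of a pattern is the corner of some $X\in\Delta_n$.
\end{lemma}

\begin{proof}
Put $s=n-N$, $t=\frac52m$ and $\delta=(s-t)/s^2$. The choice of $m$ gives $0\le s-t<r+\frac52$. Hence $\delta\ge0$ and $N\delta=O(r^2/m)$, so $N\delta\le1$ for large $n$.

Call the indices $1,\dots,N$ {\em old} and the other $s$ indices {\em new}. Let $X$ have corner $Y$, and give the remaining cells the following nonnegative entries:
\[
\begin{array}{cl}
(1-Y(\ell))/s & \text{if one coordinate is new, and the two old ones specify the line $\ell$ of $Y$;}\\[2pt]
\delta & \text{if two coordinates are new;}\\[2pt]
(1-N\delta)/s & \text{if all three coordinates are new.}
\end{array}
\]
Consider the two fixed coordinates of a line of $X$. If both are old, the line has sum $Y(\ell)+(1-Y(\ell))=1$. If both are new, it has sum $N\delta+(1-N\delta)=1$. If one is old and one is new, its first $N$ entries are $(1-Y(\ell))/s$, where $\ell$ runs over $N$ parallel lines that make up a wall of $Y$. By (P2) these entries add up to $t/s$, so the line has sum $t/s+s\delta=1$.
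\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}[Linial, Luria and Trakhtman \cite{LLT}]\label{thm:main}
The number of vertices of $\Delta_n$ is at least $n^{(2-o(1))n^2}$.
\end{theorem}

\begin{proof}
Consider the blow-ups of the pattern \eqref{eq:list} that use one fixed Latin square in all blocks with type in $T$. By Lemmas \ref{lem:vertex}, \ref{lem:odd} and \ref{lem:border}, each of them is the corner of a vertex of $\Delta_n$. The squares in the other $r(2r-8)$ nonzero blocks are arbitrary, and different choices give different corners. By \eqref{eq:latin}, the number of vertices is therefore at least
\[
L_m^{\,r(2r-8)}\ \ge\ (m/e^2)^{(2-8/r)N^2}\ =\ n^{(2-o(1))n^2}. \qedhere
\]
\end{proof}

\section{What is the right exponent?}\label{sec:three}

The exponent $2$ arose because the pattern has about $2r$ points. A pattern with about $3r$ points gives the correct exponent. This also proves the case $d=3$ of a conjecture of Potapov and Taranenko \cite[Conjecture 1]{PT}, which asserts that such an exponent exists for arrays of every dimension $d$.

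\begin{theorem}\label{thm:three}
The number of vertices of $\Delta_n$ is $n^{(3-o(1))n^2}$.
\end{theorem}

\begin{proof}
The upper bound is known \cite{LL}. A vertex is a basic feasible solution of $3n^2$ equations in $n^3$ nonnegative unknowns, so it is determined by its support, which has at most $3n^2$ cells. There are at most $(en/3)^{3n^2}$ such supports. We turn to the lower bound.

\medskip\noindent{\em The pattern.}
Take the nine points below, followed by three more for each $i=6,\dots,r-2$. All other points have weight $0$.
\[
\begin{array}{c||ccc|ccc|ccc|ccc}
 &\multicolumn{3}{c|}{T_1}&\multicolumn{3}{c|}{T_2}&&&&\multicolumn{3}{c}{i=6,\dots,r-2}\\ \hline
a   &3&1&3& 0&4&0& \boxed{4}&6&5& \boxed{i-1}&i+1&i\\
b   &3&3&1& 2&2&6& 4&\boxed{4}&5& i+1&\boxed{i-1}&i\\
a+b &6&4&4& 2&6&6& 8&10&\boxed{10}& 2i&2i&\boxed{2i}\\ \hline
4w  &2&2&2& 3&1&1& 3&1&3& 1&1&2
\end{array}
\]
The weights of the lines of $\Z_r^2$, multiplied by $4$, are as follows.
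\[
\begin{array}{c||ccccc|c|cc}
j      &0&1&2&3&4& 5,\dots,r-3& r-2&r-1\\ \hline
a=j    &4&2&0&4&4& 4& 3&1\\
b=j    &0&2&4&4&4& 4& 3&1\\
a+b=2j &0&3&4&4&3& 4& 4&0
\end{array}
\]
Each row adds up to $4r-10$, so $w$ is a pattern. Call a line of weight $1$ {\em full}. For each listed point $p\notin T_1\cup T_2$, the box marks a full line through $p$ that contains no later point of the list.

Let $Y$ be a blow-up of $w$ that uses one fixed Latin square in all blocks with type in $T_1\cup T_2$. Extend it to $X\in\Delta_n$ by Lemma \ref{lem:border}, and take a vertex $V$ with $\supp(V)\subseteq\supp(X)$. Let $F$ be the corner of $V$ minus $Y$. Then $F$ vanishes outside $\supp(Y)$. Moreover, $F(\ell)=0$ whenever $Y(\ell)=1$, since $X$ and $V$ then vanish on the continuation of $\ell$ beyond the corner. Call a point $p$ {\em settled} if $F$ vanishes on all cells of type $p$. We show that all listed points are settled.

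\medskip\noindent{\em The two triangles.}
Both $T_1$ and $T_2$ have the form $\{(a,b),(a+h,b),(a,b+h)\}$, with $h=-2$ and $h=4$ respectively. Start at a block of type $(a,b)$ and keep adding $h$ to $x$, $y$ and $z$ in turn. As in Lemma \ref{lem:odd}, this splits the nonzero cells with type in the triangle into cycles of odd length $3r$. Under (P1), the edges of these cycles correspond to the three sides of the triangle.

The sides of $T_1$ are the lines $b=3$, $a+b=4$ and $a=3$. They are full and contain no listed point outside $T_1$. So $F$ is negated along each edge of its cycles, and $T_1$ is settled. The sides of $T_2$ are $b=2$, $a+b=6$ and $a=0$. They are full, and their only listed point outside $T_2$ is the settled point $(3,3)$. So $T_2$ is settled in the same way.

\medskip\noindent{\em The remaining points.}
Take these in the order of the list. Let $p$ be the next one, and let $c\in\supp(Y)$ have type $p$. Let $\ell$ be the line through $c$ that corresponds to the boxed line through $p$. By (P1), $Y(\ell)=1$, and all other nonzero cells of $\ell$ have settled types. Hence $F(c)=F(\ell)=0$, and $p$ is settled.

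\medskip
Thus $F=0$, so $Y$ is the corner of the vertex $V$. There are $3r-18$ listed points outside $T_1\cup T_2$, and the squares in their blocks are arbitrary. So the number of vertices is at least
\[
L_m^{\,r(3r-18)}\ \ge\ (m/e^2)^{(3-18/r)N^2}\ =\ n^{(3-o(1))n^2}. \qedhere
\]
\end{proof}

We close with two questions.
\begin{itemize}
\item Is there a constant $c>0$ such that $\Delta_n$ has at least $(cn)^{3n^2}$ vertices?
\item For fixed $d\ge4$, does the analogous polytope of $d$-dimensional arrays have $n^{(d-o(1))n^{d-1}}$ vertices?
\end{itemize}

\end{document}
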